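\documentclass[reqno,11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\balpha}{\bm{\alpha}}
\newcommand{\bell}{\bm{\ell}}
\newcommand{\er}{\mathrm{e}}
\newcommand{\ir}{\mathrm{i}}
\newcommand{\dr}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\KK}{\mathbf{K}}
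\newcommand{\GG}{\mathbf{G}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\BB}{\mathsf{B}}
\newcommand{\sn}{\mathfrak{s}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Recovering the angles of a curvilinear polygon\\ from its Steklov spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Krymski, Levitin, Parnovski, Polterovich and Sher showed that the Steklov spectrum of a generic curvilinear polygon with angles less than $\pi$ determines its side lengths, and determines its angles up to countably many possibilities. We show that it determines the angles themselves, reentrant ones included, if no angle has the form $\pi/k$ and the side lengths are incommensurable over $\{0,\pm1,\pm2\}$. We also prove a product formula for the eigenvalues of an arbitrary simply connected curvilinear polygon, in which each corner contributes an explicit factor greater than one. It follows that the spectrum detects the presence of corners, that any two Steklov isospectral triangles are congruent, and that almost every polygon is determined by its Steklov spectrum among all polygons.
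\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{The inverse Steklov problem}
The Steklov eigenvalues $0=\lambda_1<\lambda_2\le\dots$ of a bounded simply connected Lipschitz domain $\Omega\subset\R^2$ are the numbers $\lambda$ for which
\[
\Delta u=0\quad\text{in }\Omega,\qquad \partial_n u=\lambda u\quad\text{on }\partial\Omega
\]
has a non-trivial solution. They form the spectrum of the Dirichlet-to-Neumann map $\DD$. Two domains are \emph{Steklov isospectral} if their eigenvalues agree, multiplicities included.

For piecewise smooth domains, Weyl's law shows that the spectrum determines the perimeter $L$, see \cite{Ag}. If the boundary is smooth, then $\lambda_m$ differs by $O(m^{-\infty})$ from the eigenvalue
\[
d_m:=\frac{2\pi}{L}\left\lfloor\frac m2\right\rfloor
\]
of a disk, so the asymptotics give nothing more; see the surveys \cite{GP,CGGS}. Even the full spectrum does not determine the domain, since Hu, Shi and Tang \cite{HST} recently found non-congruent Steklov isospectral strictly convex domains. We are interested in what the spectrum says about corners.

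\subsection{Curvilinear polygons and their characteristic polynomials}
A \emph{curvilinear polygon} $\PP=\PP(\balpha,\bell)$ is a bounded simply connected Lipschitz domain whose boundary consists of $n\ge1$ consecutive arcs $I_1,\dots,I_n$, smooth up to their endpoints, of lengths $\bell=(\ell_1,\dots,\ell_n)$. The sides $I_j$ and $I_{j+1}$ meet at the vertex $V_j$ at an interior angle $\alpha_j\in(0,2\pi)\setminus\{\pi\}$, and indices are taken modulo $n$. By a \emph{polygon} we mean a curvilinear polygon with straight sides, convex or not. We write
\[
x_j:=\frac{\pi}{\alpha_j}>\frac12,\qquad c_j:=\cos\frac{\pi x_j}{2},\qquad \sn_j:=\sin\frac{\pi x_j}{2},
\]
and mark the data of a second curvilinear polygon $\tilde\PP$ by a tilde.

For $J\subset\{1,\dots,n\}$, let $\ell_J=\sum_{j\in J}\ell_j$, and let $\mathfrak p_J$ be the product of the $c_j$ over those $j$ for which exactly one of $j,j+1$ lies in $J$. The \emph{characteristic polynomial} of $\PP$ is
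\begin{equation}\label{eq:F}
F(\sigma):=\frac12\sum_J\mathfrak p_J\,\er^{\ir\sigma(2\ell_J-L)}-\prod_{j=1}^n\sn_j .
\end{equation}
When all angles are less than $\pi$, Levitin, Parnovski, Polterovich and Sher \cite{LPPS} proved that the roots of $F$ approximate the eigenvalues up to $o(1)$. Together with Krymski, they then showed that $F$ is a spectral invariant \cite{KLPPS}. The next definition and theorem come from these papers.

\begin{definition}
An angle $\alpha_j$ is \emph{special} if $x_j$ is an odd integer, and \emph{exceptional} if $x_j$ is an even integer. The side lengths are \emph{incommensurable over} a set $A\subset\Z$ if no non-trivial linear combination of them with coefficients in $A$ vanishes. A curvilinear polygon is \emph{admissible} if it has no special angles and its side lengths are incommensurable over $\{0,\pm1\}$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.17]{KLPPS}}]\label{thm:KLPPS}
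Let $\PP$ and $\tilde\PP$ be admissible curvilinear polygons with the same characteristic polynomial, and let $\PP$ have no exceptional angles. Then, for a suitable orientation and enumeration of the vertices, $\tilde\bell=\bell$ and $(\tilde c_1,\dots,\tilde c_n)=\pm(c_1,\dots,c_n)$.
\end{theorem}

This algebraic statement is proved in \cite{KLPPS} for angles less than $\pi$. It extends to reentrant angles because $F$ does not change when $x_j$ is replaced by $x_j+4$. For the same reason, $F$ cannot determine the angles. Colbois, Girouard, Gordon and Sher asked whether the spectrum does so for admissible curvilinear polygons \cite[Open Question 8.14]{CGGS}.

For straight sides, Dryden, Gordon, Moreno, Rowlett and Villegas-Blas proved that an admissible convex $n$-gon is isospectral to only finitely many convex $n$-gons, and to no other if its angles are obtuse \cite{DGMRV1}. They also proved spectral determination for almost all triangles \cite{DGMRV2}. On the direct problem, Galkowski, Malagutti and Wang \cite{GMW} extended the asymptotics of \cite{LPPS} to all angles. They also refined it, using local data at the corners, to within $O(m^{-2\pi/\max_j\alpha_j+\epsilon})$. Galkowski and Wang \cite{GW} showed, for domains with holes, that local data cannot give a better exponent.

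\subsection{Main results}
We say that $\PP$ and $\tilde\PP$ \emph{have the same angles and side lengths} if $\tilde\balpha=\balpha$ and $\tilde\bell=\bell$ for a suitable orientation and enumeration of the vertices. For polygons, this means that they are congruent.

\begin{theorem}\label{thm:main}
Let $\PP$ be a curvilinear $n$-gon with no angle of the form $\pi/k$, $k\in\mathbb N$, and with side lengths incommensurable over $\{0,\pm1,\pm2\}$. Let $\tilde\PP$ be a Steklov isospectral curvilinear polygon which either is admissible or has at most $n$ vertices. Then $\PP$ and $\tilde\PP$ have the same angles and side lengths.
\end{theorem}

If we discard a null set of angles, we can weaken the assumption on the lengths, or remove all assumptions on $\tilde\PP$.

\begin{theorem}\label{thm:generic}
For each $n$ there is a set $\mathcal N_n\subset(0,2\pi)^n$ of measure zero with the following property. Let $\balpha\notin\mathcal N_n$, and let $\tilde\PP$ be a curvilinear polygon which is Steklov isospectral to $\PP(\balpha,\bell)$. Suppose that either
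\begin{enumerate}
\item[\rm(a)] $\PP$ and $\tilde\PP$ are admissible, or
\item[\rm(b)] $n\ge3$ and $\ell_1,\dots,\ell_n$ are rationally independent.
\end{enumerate}
Then $\PP$ and $\tilde\PP$ have the same angles and side lengths.

The set $\mathcal N_n$ does not meet $(\pi/2,\pi)^n$. For $n\ge3$, its intersection with the hyperplane $\sum_j\alpha_j=(n-2)\pi$ has measure zero in that hyperplane.
\end{theorem}

\begin{corollary}\label{cor:generic}
For each $n\ge3$, almost every $n$-gon is determined up to congruence by its Steklov spectrum among all polygons, with any number of sides. The same holds for every polygon with obtuse angles and rationally independent side lengths.
\end{corollary}

For triangles, no genericity is needed.

\begin{theorem}\label{thm:triangles}
Any two Steklov isospectral triangles are congruent.
\end{theorem}

These results follow from Theorems \ref{thm:product} and \ref{thm:sums} below, which provide two new kinds of spectral invariants. The first is not visible in the asymptotics of the eigenvalues. Set
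\begin{equation}\label{eq:Phi}
\Phi(x):=\frac12\int_0^\infty\frac{(\tanh xt-\tanh t)^2}{t\tanh t}\,\dr t,\qquad x>0 .
\end{equation}

\begin{theorem}\label{thm:product}
For every curvilinear polygon,
\begin{equation}\label{eq:product}
\lim_{\tau\to+\infty}\ \prod_{m=2}^\infty\frac{1+\tau/\lambda_m}{1+\tau/d_m}=\exp\Bigl(\frac12\sum_{j=1}^n\Phi(x_j)\Bigr).
\end{equation}
For a smooth simply connected domain, the limit equals one.
\end{theorem}

The smooth case is a form of the determinant formula of Edward and Wu \cite{EW}. Since $\Phi(x)>0$ for $x\ne1$, we obtain

\begin{corollary}
No curvilinear polygon is Steklov isospectral to a smooth simply connected domain.
\end{corollary}

This cannot be deduced from $F$, which may coincide with the polynomial of a disk \cite[Section 2]{DGMRV1}.

The second kind of invariant comes from the interaction of two different corners through the interior of the domain. A wave of frequency $\mu$ that runs along the boundary into $V_l$ re-emerges from $V_j$ with an amplitude of order $\mu^{-x_j-x_l}$. This may be far smaller than the error term of \cite{GMW}, but it can be isolated by the way it oscillates.

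\begin{theorem}\label{thm:sums}
Steklov isospectral curvilinear polygons $\PP$ and $\tilde\PP$ have the same characteristic polynomial. Suppose also that $\tilde\bell=\bell$, that these lengths are incommensurable over $\{0,\pm1,\pm2\}$, and that no angle of $\PP$ or $\tilde\PP$ has the form $\pi/k$. Then
\[
x_j+x_l=\tilde x_j+\tilde x_l
\]
whenever $V_j\neq V_l$ are joined by one side or by two consecutive sides.
\end{theorem}

The first sentence of Theorem \ref{thm:sums} is due to \cite{KLPPS} for angles less than $\pi$, and in general it can also be deduced from \cite{GMW}. Our proof is independent of these papers.

\begin{remark}\label{rem:open}
We do not settle \cite[Open Question 8.14]{CGGS} in every case. It remains open for admissible curvilinear polygons with exceptional angles. It also remains open when $\balpha\in\mathcal N_n$ and, at the same time, the lengths are commensurable over $\{0,\pm1,\pm2\}$. Nor do we know whether \emph{every} polygon is determined by its Steklov spectrum among polygons; see Example \ref{ex:parallelograms}.
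\end{remark}

\section{Some auxiliary facts}
Throughout, $\epsilon>0$ is a small number that may change from line to line, $D=-\ir\partial_s$, $D_y=-\ir\partial_y$, $\langle\xi\rangle=(1+\xi^2)^{1/2}$ and $\hat f(\xi)=\int\er^{-\ir\xi s}f(s)\,\dr s$. We write $O_*$ for an estimate that persists after $s\partial_s$ (and $s'\partial_{s'}$, if there are two variables) is applied any number of times.

\subsection{The infinite sector}
Identify the boundary of a sector of angle $\alpha=\pi/x$ with $\R$ by arc length, and let $\DD^\infty$ be its Dirichlet-to-Neumann map. Separation of variables shows that $\DD^\infty$ multiplies $|s|^{\ir w}$ by $|s|^{-1}w\tanh(\alpha w/2)$, and multiplies $|s|^{\ir w}\sign s$ by $|s|^{-1}w\coth(\alpha w/2)$. For $\alpha=\pi$ it is $|D|$. The ratio of the two quadratic forms is therefore a function of the generator of dilations. It equals $a$ on even functions and $1/a$ on odd ones, where
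\begin{equation}\label{eq:a}
a(w)=\er^{\beta(w)}:=\frac{\tanh(\alpha w/2)}{\tanh(\pi w/2)},\qquad \hat\beta(t)=-\frac{\pi}{t}\Bigl(\tanh\frac{xt}2-\tanh\frac t2\Bigr).
\end{equation}
Put $y=\log|\xi|$ on each half-line. The form of $|D|$ is $(2\pi)^{-1}\||\xi|\hat f\|^2_{L^2(\dr y)}$, and dilations act on $|\xi|\hat f$ as translations in $y$. Hence $\DD^\infty-|D|$ acts on Fourier transforms $u=\hat f$ by
\[
K^\infty u=\int K^\infty(\cdot,\eta)u(\eta)\,\dr\eta=\bigl(a^{\pm1}(D_y)-1\bigr)(\er^y u),
\]
with the sign $+$ for even $u$ and $-$ for odd $u$. In each quadrant, $K^\infty(\xi,\eta)$ is a smooth function of $\log|\xi/\eta|$ that decays exponentially with all its derivatives.

Define
\begin{equation}\label{eq:Theta}
\Theta(w):=\frac1{2\pi}\,\mathrm{p.v.}\!\int_\R\frac{\hat\beta(t)\er^{\ir tw}}{1-\er^{-t}}\,\dr t,\qquad\text{so that}\qquad \Theta(w)-\Theta(w+\ir)=\beta(w).
\end{equation}
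This function is holomorphic and bounded in a strip $-\epsilon<\Im w<1+\epsilon$. Its derivative is a Schwartz function on horizontal lines, and $\Theta(\pm\infty)=\pm\ir\hat\beta(0)/2=\pm\ir\pi(1-x)/4$. For any bounded holomorphic function $f$ in this strip, a shift of contour gives
\begin{equation}\label{eq:shift}
\er^yf(D_y)=f(D_y+\ir)\,\er^y\quad\text{on the domain of }\er^y\text{ in }L^2(\R).
\end{equation}

Let $\mathcal Y^k$ be the space of functions of $\xi$ that lie in $H^k(\dr y)$ on both half-lines. Put
\[
G^\infty=(|\xi|-1-\ir0)^{-1},\qquad \Gamma_\infty g=(g(1),g(-1)),\qquad p=\frac1{1+\er^y},\qquad q=1-p .
\]

\begin{lemma}\label{lem:sector}
The operator $1+K^\infty G^\infty$ is invertible on $\mathcal Y^k$ for $k\ge1$. With $T^\infty=(1+K^\infty G^\infty)^{-1}K^\infty$, we have
\begin{equation}\label{eq:Sinf}
S^\infty:=1-2\pi\ir\,\Gamma_\infty T^\infty\Gamma_\infty^*=\begin{pmatrix}\sin\frac{\pi x}2&-\ir\cos\frac{\pi x}2\\ -\ir\cos\frac{\pi x}2&\sin\frac{\pi x}2\end{pmatrix}.
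\end{equation}
For each $\nu\in(0,1)$ there is $C\neq0$ such that, for all $b=(b_+,b_-)\in\C^2$, the distribution $u=(1-G^\infty T^\infty)\Gamma_\infty^*b$ satisfies $\int u\,|\xi|^{-\nu}\dr\xi=C(b_++b_-)$.
\end{lemma}

\begin{proof}
We treat even functions; for odd ones, change the signs of $\beta$ and $\Theta$. The operator $K^\infty G^\infty=(a(D_y)-1)\er^y(\er^y-1-\ir0)^{-1}$ differs from $(a(D_y)-1)q$ by a compact operator. The operator $1+(a(D_y)-1)q$ is invertible, since $p+q^{1/2}a(D_y)q^{1/2}$ is positive definite. So it suffices to prove injectivity.

Suppose that $g=K^\infty u$ with $u=-G^\infty g$. Then $\int g\bar u\,\dr\xi$ is real, which forces $g$ to vanish at $y=0$. Hence $u$ and $\er^yu$ lie in $L^2(\dr y)$, and $u=a(D_y)\er^yu$. By \eqref{eq:Theta} and \eqref{eq:shift}, the $L^2$ function $u_0=\er^{-\Theta(D_y)}u$ satisfies $\er^yu_0=u_0$. Thus $u=0$ and $g=0$.

Now let $u$ be the distribution in $y$ whose Fourier transform is $\er^{\Theta}$. Then $u=a(D_y)\er^yu$, so $g:=(1-\er^y)u=K^\infty u$ is a Schwartz function of $y$. Consequently $u=b\,\delta_{y=0}-G^\infty g$ for some number $b$, and $g=T^\infty(b\,\delta_{y=0})$. The limits of the Fourier transform of $u$ at $+\infty$ and $-\infty$ are $b$ and $b-2\pi\ir g|_{y=0}$. So $S^\infty$ acts on even vectors as $\er^{\Theta(-\infty)-\Theta(+\infty)}=\er^{\ir\pi(x-1)/2}$, and on odd vectors as the reciprocal. This is \eqref{eq:Sinf}. Finally, $\int u\,\er^{(1-\nu)y}\dr y=\er^{\Theta(\ir(1-\nu))}\ne0$, while odd distributions annihilate $|\xi|^{-\nu}$.
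\end{proof}

The distribution $u$ is the Fourier transform of the sloping beach solution of Peters used in \cite{LPPS}, and \eqref{eq:Sinf} is the scattering matrix found in \cite{LPPS,GMW}.

\subsection{Separating the corners}\label{subs:decomp}
In Sections 2--4 we rescale so that $L=2\pi$. We identify $\partial\PP$ with $\T=\R/2\pi\Z$ by arc length, with $V_j$ at $s=v_j$. Let $\er^{\ir h(s)}$, with $h$ increasing, be the boundary values of a conformal or anticonformal map onto the unit disk. Then
\begin{equation}\label{eq:conformal}
\DD f=h'\cdot\bigl(|D|(f\circ h^{-1})\bigr)\circ h ,
\end{equation}
so $\DD$ has the distribution kernel $-\pi^{-1}\partial_s\partial_{s'}\log|\er^{\ir h(s)}-\er^{\ir h(s')}|$. Away from the vertices, $h$ is smooth and $h'>0$. By the termwise differentiable expansion of a conformal map at a corner \cite{Wig},
\begin{equation}\label{eq:h}
h'(v_j+s)=\kappa_j|s|^{x_j-1}\bigl(1+O_*(|s|^\epsilon)\bigr),\qquad\kappa_j>0 .
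\end{equation}

Fix a small $\delta>0$. Multiply the convolution kernel of $|D|$ on $\R$ by a real even cut-off that equals one near $0$ and is supported in $[-\delta,\delta]$. Call the resulting operator $P$; it acts on both $\R$ and $\T$. Its symbol $P(\xi)$ is smooth, real and even, and $P(\xi)-|\xi|$ decays rapidly at infinity with all its derivatives. Let $\chi_j$ be a real cut-off that equals one for $|s-v_j|\le2\delta$ and vanishes for $|s-v_j|\ge3\delta$. Write
\begin{equation}\label{eq:decomp}
\DD=P+\sum_{j=1}^nK_j+R,\qquad K_j:=\chi_j(\DD-P)\chi_j .
\end{equation}
The kernel of $R$ is smooth away from the vertices. For $|s-v_j|<\delta$ it is $1-\chi_j(s')$ times the kernel of $\DD$. Therefore
\begin{equation}\label{eq:R}
R(s,s')=h'(s)h'(s')\,r(h(s),h(s')),
\end{equation}
where $r\in C^\infty(\T^2)$ is real and symmetric, and
\begin{equation}\label{eq:r}
r(h(v_j),h(v_l))=-\pi^{-1}\bigl|\er^{\ir h(v_j)}-\er^{\ir h(v_l)}\bigr|^{-2}\neq0\qquad\text{for }j\ne l .
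\end{equation}

We regard $K_j$ as an operator on $\R$, with the origin at $v_j$, and let $K_j(\xi,\eta)$ be the kernel by which it acts on Fourier transforms. Let $K_j^\infty$ be the sector kernel for the angle $\alpha_j$. Fix a smooth even function $\psi$ with $\psi=0$ on $[-\frac12,\frac12]$ and $\psi=1$ outside $[-1,1]$. We call a kernel \emph{residual} if it is $O(\langle\xi\rangle^{-\epsilon}\langle\eta\rangle^{-\epsilon})$, and remains so after $\langle\xi\rangle\partial_\xi$ and $\langle\eta\rangle\partial_\eta$ are applied any number of times.

\begin{lemma}\label{lem:kernel}
The kernel $K_j(\xi,\eta)-\psi(\xi)K_j^\infty(\xi,\eta)\psi(\eta)$ is residual.
\end{lemma}

\begin{proof}
Drop the index $j$, let $v=h(v)=0$, and write
\[
K=\chi(\DD^\infty-|D|)\chi+\chi(\DD-\DD^\infty)\chi+\chi(|D|-P)\chi .
\]
The last term has a smooth compactly supported kernel.

On the Fourier side, the first term is the convolution of $K^\infty$ with a Schwartz function of integral one. Let $\varpi=\min(\langle\xi\rangle,\langle\eta\rangle)/\max(\langle\xi\rangle,\langle\eta\rangle)$. The convolution changes $\psi K^\infty\psi$ by $O((\langle\xi\rangle^{-1}+\langle\eta\rangle^{-1})\varpi^\epsilon)$, with the same bound for the weighted derivatives, and this is residual. The rest of $K^\infty$ is supported where $|\xi|\le1$ or $|\eta|\le1$, and is a symbol of order $-\epsilon$ for large values of the other variable. Its convolution is also residual.

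The middle term has the kernel $-\pi^{-1}\chi(s)\chi(s')\partial_s\partial_{s'}\mathcal L$, where
\[
\mathcal L(s,s')=\log\frac{|\er^{\ir h(s)}-\er^{\ir h(s')}|}{|h_\infty(s)-h_\infty(s')|},\qquad h_\infty(s)=|s|^x\sign s .
\]
The function $\mathcal L$ is continuous. We claim that $\partial_s\partial_{s'}\mathcal L=O_*(|ss'|^{\epsilon-1})$ off the axes. Replacing the numerator by $|h(s)-h(s')|$ changes this derivative by $O_*(|ss'|^{x-1})$, so we make that replacement. Where $s/s'\in[\frac13,3]$, write the divided differences of $h$ and $h_\infty$ as averages of their derivatives. Then \eqref{eq:h} gives $\mathcal L=\mathrm{const}+O_*(|s|^\epsilon)$, which suffices. Where $|s'|\le|s|$ and $s'/s\le\frac12$, we have by \eqref{eq:h}
\[
\partial_s\partial_{s'}\mathcal L=\frac{h'(s)h'(s')}{(h(s)-h(s'))^2}-\frac{h_\infty'(s)h_\infty'(s')}{(h_\infty(s)-h_\infty(s'))^2}=O_*\bigl(|s|^{\epsilon-x-1}|s'|^{x-1}\bigr).
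\]
By symmetry, this proves the claim. As $\mathcal L$ is continuous, its distributional mixed derivative has no part supported on the axes. Finally, the Fourier transform of a compactly supported function which is $O_*(|ss'|^{\epsilon-1})$ is residual.
\end{proof}

\subsection{The function \texorpdfstring{$\Phi$}{Phi}}
\begin{lemma}\label{lem:Phi}
The function $\Phi$ is real analytic and strictly convex on $(0,\infty)$, and has its minimum $0$ at $x=1$. As $x\to0$, $\Phi(x)\sim\frac12\log(1/x)$. For $0<u<\frac12$, we have $\Phi(1+u)<\Phi(1-u)<\Phi(2)$.
\end{lemma}

\begin{proof}
The integral \eqref{eq:Phi} converges locally uniformly for $\operatorname{Re}x>0$. Differentiating and rescaling gives
\[
\Phi'(x)=\int_0^\infty\frac{\tanh t}{\cosh^2t}\;z\,(\coth tz-\coth t)\,\dr t,\qquad z=\frac1x .
\]
The $z$-derivative of $z(\coth tz-\coth t)$ is $\coth tz-tz/\sinh^2tz-\coth t$. This is less than $1-\coth t<0$, because $\er^{-tz}\sinh tz<tz$. So $\Phi'$ is strictly increasing. The same formula gives $x\Phi'(x)\to-\frac12$ as $x\to0$.

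The inequality $\Phi(1+u)<\Phi(1-u)$ holds for the integrands in \eqref{eq:Phi}, since $\tanh$ is concave on $(0,\infty)$. The substitution $t\mapsto2t$ in the integral for $\Phi(\frac12)$ shows that $\Phi(\frac12)<\Phi(2)$.
\end{proof}

\section{Proof of Theorem \ref{thm:product}}

\subsection{Reduction to sectors}
We work on functions of mean zero, in the Fourier basis. The operator $A=|D|^{-1/2}\DD|D|^{-1/2}$ is bounded and positive definite. By \eqref{eq:h}--\eqref{eq:R} and Lemma \ref{lem:kernel},
\begin{equation}\label{eq:A}
(A-1)_{mk}=|mk|^{-1/2}\Bigl(\sum_{j=1}^n\er^{\ir(k-m)v_j}K_j^\infty(m,k)+O(|mk|^{-\epsilon})\Bigr).
\end{equation}
For a smooth domain the sum is empty. An analogous description of the Grunsky matrix of a domain with corners appears in \cite{JV}.

The block of $A-1$ with $|m|\asymp2^\iota$ and $|k|\asymp2^{\iota'}$ has bounded Hilbert--Schmidt norm and rank $O(2^{\min(\iota,\iota')})$. The corresponding block of $|D|^{-1/2}(A-1)|D|^{-1/2}$ thus has trace norm $O(2^{-\max(\iota,\iota')/2})$, so this operator is of trace class.

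Let $\Sigma=\sign D$. By the Cauchy--Riemann equations, $\partial_s^{-1}\DD$ is the harmonic conjugation operator, and its square is $-1$. This means that $(\Sigma A)^2=1$, that is,
\begin{equation}\label{eq:symplectic}
A^{-1}=\Sigma A\Sigma .
\end{equation}
In particular, $\DD^{-1}-|D|^{-1}$ is of trace class. By Kre\u{\i}n's trace formula, the product in \eqref{eq:product} converges and equals the perturbation determinant
\[
\Delta(\tau):=\det\bigl((1+\tau\DD^{-1})(1+\tau|D|^{-1})^{-1}\bigr)=\det\bigl(1+p_\tau^{1/2}(A^{-1}-1)p_\tau^{1/2}\bigr),
\]
where $p_\tau=\tau/(\tau+|D|)$. Put $q_\tau=1-p_\tau$. By \eqref{eq:symplectic}, the last determinant does not change when $A^{-1}$ is replaced by $A$. We multiply the two versions, as in Widom's treatment of Toeplitz determinants \cite{Wid}. Since $(A^{-1}-1)+(A-1)=-(A^{-1}-1)(A-1)$, we obtain
\begin{equation}\label{eq:Widom}
\Delta(\tau)^2=\det(1-\Sigma Z_\tau\Sigma Z_\tau^*),\qquad Z_\tau:=p_\tau^{1/2}(A-1)q_\tau^{1/2}.
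\end{equation}

The remainder in \eqref{eq:A} is a Hilbert--Schmidt operator, and $q_\tau\to0$ strongly. So, up to $o(1)$ in the Hilbert--Schmidt norm, $Z_\tau$ has the entries
\[
|mk|^{-1/2}\sum_j\er^{\ir(k-m)v_j}z_j(m/\tau,k/\tau),\qquad z_j(\xi,\eta):=p(\xi)^{1/2}K_j^\infty(\xi,\eta)q(\eta)^{1/2},
\]
where $p(\xi)=(1+|\xi|)^{-1}$ and $q=1-p$ as before. Each $z_j$ is a Schwartz function of $(y,y')=(\log|\xi|,\log|\eta|)$ in every quadrant. Let $Z_j$ be the operator on $L^2(\R,\dr\xi/|\xi|)$ with kernel $z_j$, and let $\Sigma$ act there as $\sign\xi$. We claim that
\begin{equation}\label{eq:local}
\lim_{\tau\to\infty}\Delta(\tau)^2=\prod_j\det(1-\Sigma Z_j\Sigma Z_j^*).
\end{equation}
Indeed, for $f,g\in C_c^\infty(\R\setminus\{0\})$, the sum $\sum_m|m|^{-1}\er^{\ir m(v_j-v_l)}f(m/\tau)g(m/\tau)$ tends to $\delta_{jl}\int fg\,\dr\xi/|\xi|$. This proves \eqref{eq:local} when each $z_j$ is a finite sum of products of such functions. The general case follows by approximation in the norm $\sup(1+|y|)(1+|y'|)|z_j|$, which controls the Hilbert--Schmidt norms uniformly in $\tau$.

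\subsection{The determinant for a sector}
The operator $\Sigma$ exchanges even and odd functions. So the $j$-th factor in \eqref{eq:local} is the product of
\[
\det\bigl(1-p^{1/2}(a^{-1}-1)q(a-1)p^{1/2}\bigr)=\det\bigl((q+a^{-1}p)(q+ap)\bigr),\qquad a=a(D_y),
\]
and of the same expression with $\beta$ replaced by $-\beta$. The two determinants displayed are equal because $q^{1/2}(a-1)p^{1/2}$ has a Schwartz kernel, and so is of trace class.

For $f$ as in \eqref{eq:shift}, put $\Pi(f)=f(D_y)p+f(D_y+\ir)q$. Since $q=\er^yp$, formula \eqref{eq:shift} gives $p\,\Pi(f)=f(D_y)p$. As $p$ is injective, $\Pi$ is multiplicative. Set
\[
X=\Theta(D_y+\ir),\qquad Y=\Pi(\Theta)=X+\beta(D_y)p .
\]
Then $q+a^{\pm1}p=\er^{\mp X}\Pi(\er^{\pm\Theta})=\er^{\mp X}\er^{\pm Y}$. In the variable $w$ dual to $y$, the commutator $[X,Y]=\beta(D_y)[X,p]$ has the Schwartz kernel
\[
\frac\ir2\,\beta(w)\,\frac{\Theta(w+\ir)-\Theta(w'+\ir)}{\sinh\pi(w-w')} .
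\]
Therefore, by \eqref{eq:a} and \eqref{eq:Theta},
\[
\Tr[X,Y]=\frac{\ir}{2\pi}\int_\R\beta(w)\Theta'(w+\ir)\,\dr w=-\frac1{4\pi^2}\int_0^\infty t\coth\frac t2\;\hat\beta(t)^2\,\dr t=-\frac{\Phi(x_j)}2 .
\]
The Helton--Howe--Pincus formula \cite{HH} states that $\det(\er^X\er^{-Y}\er^{-X}\er^Y)=\er^{-\Tr[X,Y]}$ for bounded operators with a trace class commutator. Our determinant is thus $\er^{\Phi(x_j)/2}$, and this value is unchanged when $\beta$ changes sign. Hence the right-hand side of \eqref{eq:local} is $\exp\sum_j\Phi(x_j)$. As $\Delta(\tau)>0$, Theorem \ref{thm:product} follows.\qed

\section{Proof of Theorem \ref{thm:sums}}
We reduce the eigenvalue problem, with no error term, to a secular equation of the type familiar from quantum graphs \cite{KS}. Its scattering matrix couples every pair of vertices.

\subsection{The reference resolvent}
Fix an integer $N>2\max_jx_j$, let $\ell_{\min}=\min_j\ell_j$, and take $\delta<\ell_{\min}/(3N+9)$ in Subsection \ref{subs:decomp}. When comparing two curvilinear polygons, we use the same $N$, $\delta$ and $P$ for both.

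For $k\ge0$, let $\XX^k$ be the space of $n$-tuples of functions of $\xi\in\R$ that belong to $H^k(\R)$ in the variable $\operatorname{arcsinh}\xi$. Let $\XX^{-k}$ be its dual with respect to $\langle u,g\rangle=\sum_j\int u_j\bar g_j\,\dr\xi$. Below, $k$ is a sufficiently large integer. Define a bounded operator $E:\XX^1\to H^{-1/2}(\T)$ by
\[
Eg=(2\pi)^{-1/2}\sum_{m\in\Z}\sum_{j=1}^ng_j(m)\,\er^{\ir m(s-v_j)} .
\]
Choose real functions $\omega_j\in C_c^\infty(\R)$, supported in $(v_{j-1}+\ell_{\min}/3,\,v_{j+1}-\ell_{\min}/3)$, whose $2\pi$-translates form a partition of unity. For a function $\phi$ on $\T$, put
\[
f_j^\phi(s)=(\omega_j\,h'\,\phi\circ h)(v_j+s),\qquad \FF\phi=\bigl(\hat{f_j^\phi}\bigr)_{j=1}^n .
\]
By \eqref{eq:h}, the $j$-th component of $\FF\phi$ is a symbol of order $-x_j$ when $\phi$ is smooth. Thus $\FF$ maps $H^M(\T)$ boundedly into $\langle\xi\rangle^{-1/4}\XX^k$ for $M$ large depending on $k$. Let $\mathsf r$ be the smoothing operator on $\T$ with kernel $r/2\pi$. Then \eqref{eq:decomp} and \eqref{eq:R} become
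\begin{equation}\label{eq:EKE}
\DD=P+E\KK E^*,\qquad \KK=\KK^0+\FF\mathsf r\FF^*,\qquad \KK^0=\diag\bigl(K_j(\xi,\eta)\bigr).
\end{equation}
The kernel of $\FF\mathsf r\FF^*$ is residual. By Lemma \ref{lem:kernel} and Schur's test, the Hermitian operators $\KK$ and $\KK^0$ map $\XX^{-k}$ boundedly into $\XX^k$ for every $k$.

Write the spectral parameter as $\lambda=P(\mu)$, with $\mu$ large, so that $\lambda=\mu+O(\mu^{-\infty})$. Index the coordinates of $\C^{2n}$ by pairs $(j,\pm)$, and define
\begin{gather*}
\GG_0=(P(\xi)-\lambda-\ir0)^{-1},\qquad (\Gamma g)_{j,\pm}=P'(\mu)^{-1/2}g_j(\pm\mu),\\
(\BB b)_{j,+}=\er^{\ir\mu\ell_j}b_{j-1,+},\qquad (\BB b)_{j,-}=\er^{\ir\mu\ell_{j+1}}b_{j+1,-}.
\end{gather*}
We call a family of operators depending on $\mu$ a \emph{symbol} if its derivative $(\mu\partial_\mu)^\iota$ is uniformly bounded for each $\iota\geq0$, where $k$ may depend on $\iota$. The families $\Gamma:\XX^k\to\C^{2n}$ and $\GG_0:\XX^k\to\XX^{-k}$ are symbols, because $\mu\partial_\mu$ essentially translates their singularities in $\log|\xi|$. Away from $\xi=\pm\mu$ we have $\langle\xi\rangle|P(\xi)-\lambda|^{-1}=O(\min(1,\langle\xi\rangle/\mu))$, so that
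\begin{equation}\label{eq:G0small}
\langle\xi\rangle^{-\epsilon}\GG_0=O(\mu^{-\epsilon}).
\end{equation}

\begin{lemma}\label{lem:Poisson}
For all large $\mu$ there is a Hermitian operator $\GG_1:\XX^k\to\XX^{-k}$ such that $\mu\GG_1$ is a symbol and, with $\GG=\GG_0+\GG_1$,
\begin{equation}\label{eq:Poisson}
E^*(P-\lambda)^{-1}E=\GG+2\pi\ir\,\Gamma^*\BB(1-\BB)^{-1}\Gamma\qquad\text{for }\mu\notin\Z .
\end{equation}
Moreover, $\KK^0\GG_1\KK^0$, $\KK^0\GG_1\FF$ and $\FF^*\GG_1\KK^0$ are $O(\mu^{-N})$.
\end{lemma}

\begin{proof}
The form of the left-hand side of \eqref{eq:Poisson} at $(g,f)$ is the sum over $j,l$ of
\[
\sum_{m\in\Z}\frac{\er^{\ir m(v_j-v_l)}H(m)}{P(m)-\lambda},\qquad H=g_l\bar f_j .
\]
Fix a real even Schwartz function $\varrho$ with $\varrho(0)=1$ and compactly supported Fourier transform. Subtract the poles by setting
\[
H_\mu(\xi)=\frac{H(\xi)}{P(\xi)-\lambda}-\sum_\pm\frac{H(\pm\mu)}{P'(\mu)}\,\frac{\varrho((\pm\xi-\mu)/\mu)}{\pm\xi-\mu},\qquad \mathcal I_d[H]=\int\er^{\ir\xi d}H_\mu(\xi)\,\dr\xi .
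\]
By Poisson summation, $H_\mu$ contributes the sum of $\mathcal I_d[H]$ over $d\equiv v_j-v_l\pmod{2\pi}$. The terms with $d=0$ give the principal value part of $\GG_0$. We define the form of $\GG_1$ to be the sum of all the terms with $d\ne0$. It is Hermitian, as $\overline{\mathcal I_d[H]}=\mathcal I_{-d}[\bar H]$.

In the subtracted terms, $\varrho$ may be replaced by $1$ for large $\mu$. This again follows from Poisson summation, since $(1-\varrho(t/\mu))/t$ is odd and its Fourier transform is supported within $O(1/\mu)$ of the origin. Now, with symmetric summation,
\[
\sum_m\frac{\er^{\ir md}}{m-\mu}=\frac{2\pi\ir\,\er^{\ir\mu d}}{1-\er^{2\pi\ir\mu}}\quad(0<d<2\pi),\qquad \sum_m\frac1{m-\mu}=\pi\ir+\frac{2\pi\ir\,\er^{2\pi\ir\mu}}{1-\er^{2\pi\ir\mu}} .
\]
The term $\pi\ir$ completes the principal value to $\GG_0$. The remaining terms are the entries of $2\pi\ir(\BB+\dots+\BB^n)/(1-\er^{2\pi\ir\mu})=2\pi\ir\,\BB(1-\BB)^{-1}$. This proves \eqref{eq:Poisson}.

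Suppose that $H$ satisfies the estimates of a symbol of integer order $\varkappa\ge0$, up to a sufficiently high number of derivatives. Consider separately the regions $|\xi|\le\mu/2$, $|\xi|\ge2\mu$ and the region between them, using Taylor's formula in the last one. This gives $(\mu\partial_\mu)^\iota\partial_\xi^{\varkappa+2}H_\mu=O(\mu^{-1}\langle\xi\rangle^{-2})$. Integrating by parts, we obtain
\begin{equation}\label{eq:Id}
(\mu\partial_\mu)^\iota\,\mathcal I_d[H]=O(\mu^{-1}d^{-2})\qquad(d\neq0),
\end{equation}
where $\mathcal I_d$ is understood as an oscillatory integral. The case $\varkappa=0$ shows that $\mu\GG_1$ is a symbol.

Finally, $\lambda\,\mathcal I_d[H]=\mathcal I_d[PH]-\int\er^{\ir\xi d}H\,\dr\xi$. Let one of $g,f$ lie in the range of $\KK^0$, and the other in the range of $\KK^0$ or $\FF$. By the choice of $\delta$, the supports of the inverse Fourier transforms of $g_l$ and $f_j$ are more than $N\delta$ apart after a relative shift by any of the numbers $d\neq0$ above. Since $P$ enlarges supports by at most $\delta$, we have $\int\er^{\ir\xi d}P^\iota H\,\dr\xi=0$ for $\iota<N$. So $\mathcal I_d[H]=\lambda^{-N}\mathcal I_d[P^NH]$, and \eqref{eq:Id} with $\varkappa=N$ finishes the proof.
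\end{proof}

\subsection{The secular equation}
\begin{proposition}\label{prop:secular}
For large $\mu$, the operator $T=(1+\KK\GG)^{-1}\KK$ exists, and
\[
S(\mu):=1-2\pi\ir\,\Gamma T\Gamma^*
\]
is a unitary $2n\times2n$ matrix. It is a symbol, and it tends to $\diag(S_j^\infty)$ as $\mu\to\infty$, where $S_j^\infty$ is the matrix \eqref{eq:Sinf} with $x=x_j$. The multiplicity of $\lambda=P(\mu)$ as a Steklov eigenvalue equals $\dim\ker(1-\BB S)$.
\end{proposition}

\begin{proof}
In this proof, $K^\infty$, $T^\infty$ and $\Gamma_\infty$ denote direct sums over the vertices. Let $G^\infty_\mu=(|\xi|-\mu-\ir0)^{-1}$. By Lemmas \ref{lem:kernel} and \ref{lem:Poisson} and by \eqref{eq:G0small},
\[
\KK\GG=\psi K^\infty\psi\,G_\mu^\infty+o(1)\quad\text{on }\XX^k,\qquad \KK\Gamma^*=\psi K^\infty\Gamma^*+o(1).
\]
Operators of the form $1+XY$ and $1+YX$ are invertible simultaneously, so we may move the left factor $\psi$ to the right. Since $(1-\psi^2)G^\infty_\mu=O(\mu^{-1})$, this leaves $1+K^\infty G_\mu^\infty+o(1)$ on $(\mathcal Y^k)^n$. Up to a translation in $y$, the main term is the operator of Lemma \ref{lem:sector}. Hence $1+\KK\GG$ has a uniformly bounded inverse, and
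\begin{equation}\label{eq:Tlimit}
(T\Gamma^*b)(\xi)=\psi(\xi)\,(T^\infty\Gamma_\infty^*b)(\xi/\mu)+o(1)\quad\text{in }\XX^k .
\end{equation}
This gives the limit of $S$. The same argument applies to
\[
T^0:=(1+\KK^0\GG_0)^{-1}\KK^0\qquad\text{and}\qquad T^1:=(1+\KK^0\GG)^{-1}\KK^0 .
\]

The identity $T=\KK-\KK\GG\KK+\KK\GG T\GG\KK$ shows that $T:\XX^{-k}\to\XX^k$ is uniformly bounded for every $k$. Since $\partial_\mu T=-T(\partial_\mu\GG)T$, both $T$ and $S$ are symbols. From $\GG-\GG^*=2\pi\ir\,\Gamma^*\Gamma$ we get $T-T^*=-2\pi\ir\,T^*\Gamma^*\Gamma T$, and this implies $S^*S=1$.

Next, fix $g\in\XX^k$. We claim that the relation $E^*u=\Gamma^*b-\GG g$ is a bijection between the solutions $u\in H^{1/2}(\T)$ and $b\in\C^{2n}$ of
\begin{equation}\label{eq:two}
(P-\lambda)u=-Eg\qquad\text{and}\qquad b=\BB(b-2\pi\ir\,\Gamma g).
\end{equation}
For $\mu\notin\Z$, both equations are uniquely solvable, and the claim is \eqref{eq:Poisson}. For $\mu\in\Z$, the kernel of $P-\lambda$ is spanned by $\er^{\pm\ir\mu s}$. The kernel of $1-\BB$ is spanned by the two vectors $b^\pm$ whose non-zero entries are $b^\pm_{j,\pm}=\er^{\pm\ir\mu v_j}$, and $E^*\er^{\pm\ir\mu s}$ is a non-zero multiple of $\Gamma^*b^\pm$. So each equation in \eqref{eq:two} is solvable exactly when $\Gamma g\perp b^\pm$. In that case the solutions for non-integer $\mu'$ converge as $\mu'\to\mu$, because the poles are simple. The claim follows in the limit.

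By \eqref{eq:EKE}, $(\DD-\lambda)u=0$ if and only if the first equation in \eqref{eq:two} holds with $g=\KK E^*u$. In terms of $b$, the condition $g=\KK E^*u$ reads $g=T\Gamma^*b$. The second equation in \eqref{eq:two} then becomes $b=\BB Sb$.
\end{proof}

\subsection{The interaction of two corners}
\begin{proposition}\label{prop:interaction}
Let $j\ne l$ and $x_j,x_l\notin\Z$. Then all four entries of $S$ in the rows $(j,\pm)$ and the columns $(l,\pm)$ have the asymptotics
\[
\mu^{-x_j-x_l}\bigl(C_{jl}+o(1)\bigr),
\]
with one and the same constant $C_{jl}=C_{lj}\ne0$.
\end{proposition}

\begin{proof}
\emph{Step 1: one corner.} The operator $T^0$ is diagonal in the vertex index. For a function $f$ on $\R$, regard $\hat f$ as the $j$-th component of a tuple, and set
\[
\mathcal M_\pm(f)=\bigl(\Gamma(1+\KK^0\GG_0)^{-1}\hat f\,\bigr)_{j,\pm}=\bigl(\Gamma(1-T^0\GG_0)\hat f\,\bigr)_{j,\pm}.
\]
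Since $K_j(\xi,\eta)=K_j(-\eta,-\xi)$ and $P$ is even, we also have
\begin{equation}\label{eq:recip}
\mathcal M_\pm(f)=\int u_\mp(\xi)\hat f(-\xi)\,\dr\xi,\qquad u_\pm:=(1-\GG_0T^0)\Gamma^*e_{j,\pm},
\end{equation}
where $e_{j,\pm}$ are the coordinate vectors of $\C^{2n}$. We claim that, for some $C_j\ne0$,
\begin{equation}\label{eq:far}
\mathcal M_\pm(f_j^\phi)=\mu^{-x_j}\bigl(C_j\,\phi(h(v_j))+o(1)\bigr).
\end{equation}
The argument below uses only finitely many derivatives of $\phi$, so the $o(1)$ is uniform on the unit ball of $H^M(\T)$ for large $M$.

Let $\mathcal A^\gamma$ be the set of compactly supported functions that are smooth away from $0$ and equal $C|s|^\gamma+O_*(|s|^{\gamma+\epsilon})$ for some $\epsilon>0$. We call $C$ the leading coefficient. Thus $f_j^\phi\in\mathcal A^{x_j-1}$, with leading coefficient $\kappa_j\phi(h(v_j))$.

Let $\DD_j=P+K_j$, acting on $\R$. For $0<\gamma<x_j$, it maps $\mathcal A^\gamma$ into $\mathcal A^{\gamma-1}$ and multiplies the leading coefficient by $-\gamma\tan(\alpha_j\gamma/2)\neq0$. To see this, note that $\DD_jf=\DD(\chi_jf)$ near the vertex. By \eqref{eq:conformal} and \eqref{eq:h}, the assertion reduces to the corresponding one for $|D|$ and the exponent $\gamma/x_j\in(0,1)$, which follows by taking Fourier transforms. (Galkowski and Wang \cite{GW} iterate this formula in a similar way.)

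For $f\in\mathcal A^\gamma$ with $\gamma>0$, the Fourier transform of $(\DD_j-\lambda)f$ is $(1+\KK^0\GG_0)(P-\lambda)\hat f$, and $\Gamma$ annihilates $(P-\lambda)\hat f$. Hence $\mathcal M_\pm(f)=\lambda^{-1}\mathcal M_\pm(\DD_jf)$. Write $x_j=\varkappa+\nu$ with $\varkappa\in\Z$ and $0<\nu<1$, and apply this identity $\varkappa$ times. We get
\[
\mathcal M_\pm(f_j^\phi)=\lambda^{-\varkappa}\mathcal M_\pm(f),\qquad f=\DD_j^\varkappa f_j^\phi\in\mathcal A^{\nu-1}.
\]
For large $|\xi|$, the function $\hat f$ equals $C'\phi(h(v_j))|\xi|^{-\nu}$ plus a symbol of order $-\nu-\epsilon$, where $C'\ne0$. Because $0<\nu<1$, the family $\mu^\nu\GG_0\hat f$ is bounded in $\XX^{-k}$, and the lower order part of $\hat f$ contributes $o(1)$ to it. So we may substitute \eqref{eq:Tlimit}, for $T^0$, into \eqref{eq:recip}. This shows that $\mu^\nu\mathcal M_\pm(f)$ converges to $C'\phi(h(v_j))\int u\,|\xi|^{-\nu}\dr\xi$, where $u$ is the distribution of Lemma \ref{lem:sector} for a coordinate vector $b$. By that lemma, the integral is non-zero and is the same for both signs. This proves \eqref{eq:far}.

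\emph{Step 2: two corners.} We have the identity
\[
T-T^1=(1-T^1\GG)\,\FF\mathsf r\FF^*\,(1-\GG T).
\]
Multiplying it by $\FF^*\GG$ on the left gives
\[
\bigl(1+\FF^*\GG(1-T^1\GG)\FF\mathsf r\bigr)\FF^*(1-\GG T)=\FF^*(1-\GG T^1).
\]
By \eqref{eq:G0small} and Lemma \ref{lem:Poisson}, $\FF^*\GG=o(1)$. Hence, with $o(1)$ denoting an operator on $H^{-M}(\T)$,
\begin{equation}\label{eq:Born}
\Gamma T\Gamma^*=\Gamma T^1\Gamma^*+\Gamma(1-T^1\GG)\FF\;\mathsf r\,(1+o(1))\;\FF^*(1-\GG T^1)\Gamma^* .
\end{equation}
Each of $T^0$ and $T^1$ can be written with a factor $\KK^0$ on either side, and $T^1-T^0=-T^0\GG_1T^1$. By the last statement of Lemma \ref{lem:Poisson}, replacing $T^1$ and $\GG$ by $T^0$ and $\GG_0$ in \eqref{eq:Born} therefore causes an error $O(\mu^{-N})$. After this replacement, the first term has no entries between different vertices. In the second term, \eqref{eq:recip} and \eqref{eq:far} describe both outer factors. Since $N>x_j+x_l$, the proposition follows with $C_{jl}=-\ir C_jC_l\,r(h(v_j),h(v_l))$, which is non-zero by \eqref{eq:r}.
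\end{proof}

\subsection{Recovering the secular determinant from the spectrum}
Let $U=\BB S$. Its rows correspond to the oriented sides: the rows $(j,+)$ and $(j-1,-)$ belong to $I_j$, and contain the factor $\er^{\ir\mu\ell_j}$. Expanding in principal minors, we obtain
\[
\det(1-U)=\sum_ta_t(\mu)\,\er^{\ir\mu t}.
\]
Here $t$ runs over the sums $\sum_jm_j\ell_j$ with $m_j\in\{0,1,2\}$, and each $a_t$ is a sum of minors of $S$, with signs. We set $a_t=0$ for all other $t$.

\begin{proposition}\label{prop:invariance}
If $\PP$ and $\tilde\PP$ are Steklov isospectral, then $a_t-\tilde a_t=O(\mu^{-\infty})$ for every $t$.
\end{proposition}

\begin{proof}
Collect terms in the same way in the formal series
\[
\sum_{k\ge1}\frac1k\Tr U^k=\sum_{t>0}b_t(\mu)\,\er^{\ir\mu t}.
\]
Only finitely many $t$ occur in any bounded interval, and each $b_t$ is a symbol. Formal exponentiation expresses $a_t$ as a universal polynomial in the $b_{t'}$ with $t'\le t$. It thus suffices to recover each $b_t$ up to $O(\mu^{-\infty})$.

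The Hermitian matrix $-\ir U'U^{-1}$ is a diagonal matrix of side lengths plus $O(\mu^{-1})$. So for large $\mu$ the eigenphases $\theta_1,\dots,\theta_{2n}$ of $U$ can be chosen Lipschitz, with derivatives between two positive constants. By Proposition \ref{prop:secular}, the counting function $\mathsf N(\mu)=\#\{m:\lambda_m\le P(\mu)\}$ differs from $\sum_\iota\lfloor\theta_\iota/2\pi\rfloor$ by a constant. Hence, for almost all large $\mu$,
\begin{equation}\label{eq:counting}
\mathsf N(\mu)=\mathrm{const}+\frac{L\mu}{\pi}+\frac{\arg\det S(\mu)}{2\pi}+\sum_{k\ge1}\frac{\Im\Tr U^k}{\pi k}.
\end{equation}
Fix $t>0$. Let $\rho$ be a Schwartz function such that $\hat\rho=1$ near $t$, and $\hat\rho$ is supported in a small interval in $(0,t+1)$ that contains no other frequency of either series. We claim that
\begin{equation}\label{eq:trace}
(\rho*\mathsf N)(\mu)=\frac1{2\pi\ir}\,b_t(\mu)\,\er^{\ir\mu t}+O(\mu^{-\infty}).
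\end{equation}

Let $b$ be a symbol, and let $\hat\rho$ be constant near $t'$. Then Taylor's formula gives $\rho*(b\,\er^{\ir\mu t'})=\hat\rho(t')\,b\,\er^{\ir\mu t'}+O(\mu^{-\infty})$. So the first three terms of \eqref{eq:counting}, together with the terms with $k\le k_0:=2(t+1)/\ell_{\min}$, produce the right-hand side of \eqref{eq:trace}.

Let $\varkappa$ be arbitrary. By Parseval's identity and the bounds on $\theta_\iota'$, the sum over $k>\mu^\varkappa$ has $L^1$ norm $O(\mu^{-\varkappa/2})$ on every unit interval. It therefore contributes $O(\mu^{-\varkappa/2})$.

For $k_0<k\le\mu^\varkappa$, take $\chi\in C_c^\infty(0,\infty)$ with $0\le\chi\le1$ and $\chi=1$ near $1$. Since $S$ is a symbol, $\chi(\cdot/\mu)S$ is uniformly within $O(\mu^{-\infty})$ of a function $S^\sharp$ whose Fourier transform is supported in $[-\ell_{\min}/2,\ell_{\min}/2]$. In particular, $\|S^\sharp\|\le1+O(\mu^{-\infty})$ everywhere. Replacing $U^k$ by $(\BB S^\sharp)^k$ thus changes the convolution at $\mu$ by $O(\mu^{-\infty})$, uniformly for $k\le\mu^\varkappa$. All frequencies of $(\BB S^\sharp)^k$ exceed $t+1$, so these terms and their complex conjugates contribute nothing. This proves \eqref{eq:trace}, and hence the proposition.
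\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sums}]
First replace $S$ by its limit $\diag(S_j^\infty)$. A principal minor of $U$ then vanishes unless, at each vertex, the chosen set of oriented sides has as many incoming as outgoing members. One possibility is an oriented copy of the whole boundary; each of the two copies contributes $-\er^{\ir\mu L}\prod_j\sn_j$. Otherwise the set consists of both orientations of the sides in some $J$. It then contributes $\mathfrak p_J\er^{2\ir\mu\ell_J}$, because $\det S_j^\infty=1$ and each maximal arc of $J$, with endpoints $V_j$ and $V_l$, gives the factor $-(-\ir c_j)(-\ir c_l)$. Consequently,
\[
\sum_ta_t(\infty)\,\er^{\ir\mu t}=2\er^{\ir\mu L}F(\mu),
\]
and Proposition \ref{prop:invariance} yields $F=\tilde F$.

Now impose the additional assumptions, with $n\ge2$. The numbers $\ell_j$ and $\ell_j+\ell_{j+1}$ have only one representation as $\sum_lm_l\ell_l$ with $m_l\in\{0,1,2\}$. So $a_{\ell_j}$ comes from the two diagonal entries of $U$ that belong to $I_j$. By Proposition \ref{prop:interaction},
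\[
a_{\ell_j}=-S_{(j-1,+),(j,+)}-S_{(j,-),(j-1,-)}=\mu^{-x_{j-1}-x_j}\bigl(-2C_{j-1,j}+o(1)\bigr).
\]
For $n\ge3$, the coefficient $a_{\ell_j+\ell_{j+1}}$ is a sum of four $2\times2$ minors, one for each choice of orientations of $I_j$ and $I_{j+1}$. When both orientations are positive, the minor is
\[
S_{(j-1,+),(j,+)}\,S_{(j,+),(j+1,+)}-S_{(j-1,+),(j+1,+)}\,S_{(j,+),(j,+)} .
\]
When both are negative, it is the mirror image of this expression. The first product here is $O(\mu^{-x_{j-1}-2x_j-x_{j+1}})$, and so are the two minors with opposite orientations. Therefore
\[
a_{\ell_j+\ell_{j+1}}=\mu^{-x_{j-1}-x_{j+1}}\bigl(-2\sn_jC_{j-1,j+1}+o(1)\bigr),
\]
and $\sn_j\neq0$. By Proposition \ref{prop:invariance}, the exponents in both formulae are the same for $\PP$ and $\tilde\PP$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:generic} and \ref{thm:triangles}}
In this section, $\PP$ and $\tilde\PP$ are Steklov isospectral. By Theorems \ref{thm:product} and \ref{thm:sums},
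\begin{equation}\label{eq:invariants}
F=\tilde F\qquad\text{and}\qquad\sum_j\Phi(x_j)=\sum_j\Phi(\tilde x_j).
\end{equation}

\subsection{Recovering the angles}
\begin{proof}[Proof of Theorem \ref{thm:main}]
As $\PP$ is admissible, $F$ has exactly $2^n$ non-zero frequencies. The polynomial of a curvilinear $\tilde n$-gon has at most $2^{\tilde n}$. Equality holds if it is admissible and, for $\tilde n\ge2$, only then. So $\tilde n=n$, and $\tilde\PP$ is admissible if $n\ge2$.

Let $n\ge2$. By Theorem \ref{thm:KLPPS}, we may assume that $\tilde\bell=\bell$ and $|\tilde c_j|=|c_j|\in(0,1)$. Then no $\tilde x_j$ is an integer, and Theorem \ref{thm:sums} applies. If $n\ge3$, the three pairwise sums of $x_{j-1},x_j,x_{j+1}$ determine $x_j$. If $n=2$, the numbers $x_1+x_2$ and $\Phi(x_1)+\Phi(x_2)$ determine $\{x_1,x_2\}$, since $\Phi$ is strictly convex. Exchanging the two angles amounts to reversing the orientation.

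Let $n=1$ and suppose that $x_1<\tilde x_1$; the opposite case is symmetric. Since $\Phi(x_1)=\Phi(\tilde x_1)$, we have $x_1=1-u$ with $0<u<\frac12$, and $\tilde x_1>1$. From $\tilde\sn_1=\sn_1$ we get $\tilde x_1=1+u$ or $\tilde x_1>4$. Both contradict Lemma \ref{lem:Phi}.
\end{proof}

\subsection{Comparison with an arbitrary curvilinear polygon}
The \emph{reduced data} of $\tilde\PP$ are obtained by deleting its special vertices and merging the sides that meet there. This operation does not change the sum over $J$ in \eqref{eq:F}.

\begin{lemma}\label{lem:reduced}
Let $n\ge3$, let $\ell_1,\dots,\ell_n$ be rationally independent, and let $0<|c_j|<1$ for all $j$. If $F=\tilde F$, then the reduced data of $\tilde\PP$, suitably oriented and enumerated, are $\bell$ and $\pm(c_1,\dots,c_n)$.
\end{lemma}

\begin{proof}
Not all vertices of $\tilde\PP$ are special, since $F$ has more than two non-zero frequencies. Let $\ell'_k>0$ and $c'_k\ne0$ be the reduced data.

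\emph{Step 1.} Let $f$ be a real-valued $\mathbb Q$-linear functional on the rational span of all the lengths, vanishing on none of them. The function $J\mapsto f(2\ell_J-L)$ has a unique maximiser, so the corresponding term of \eqref{eq:F} cannot cancel. The same holds for the reduced data. Hence $\sum_j|f(\ell_j)|=\sum_k|f(\ell'_k)|$, and by continuity this is true for all $f$. Compare the hyperplanes along which the two sides fail to be smooth. We find that each $\ell_k'$ is a rational multiple of exactly one $\ell_j$, in which case we give that side the \emph{colour} $j$, and that the sides of colour $j$ have total length $\ell_j$.

\emph{Step 2.} Let $\varkappa$ be an even common denominator of these multiples, and put $z_j=\er^{2\ir\sigma\ell_j/\varkappa}$. By rational independence, $2\er^{\ir\sigma L}F=2\er^{\ir\sigma L}\tilde F$ is an identity between polynomials in independent variables $z_1,\dots,z_n$. Set all variables except $z_j$ and $z_{j+1}$ equal to zero. As $n\ge3$, this removes the products of sines, and the left-hand side becomes
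\begin{equation}\label{eq:face}
(1+c_{j-1}c_jz_j^\varkappa)+c_{j+1}z_{j+1}^\varkappa\,(c_j+c_{j-1}z_j^\varkappa).
\end{equation}
The two brackets have simple roots, and they have no common root because $c_j^2\neq1$. By Eisenstein's criterion, \eqref{eq:face} is irreducible. The right-hand side becomes a product of non-constant polynomials, one for each maximal arc made of sides of colours $j$ and $j+1$. So there is just one such arc. It follows that each colour forms a single arc: take complements if $n=3$, and intersections if $n\ge4$. Moreover, these arcs come in the cyclic order $1,\dots,n$, up to orientation.

\emph{Step 3.} Let $e_j$ be the cosine $c'_k$ at the junction of the colours $j$ and $j+1$. The coefficients of $z_j^\varkappa$ and $z_j^\varkappa z_{j+1}^\varkappa$ give $e_{j-1}e_j=c_{j-1}c_j$ and $e_{j-1}e_{j+1}=c_{j-1}c_{j+1}$ for all $j$. So $e_j=\pm c_j$ with a common sign. Changing the signs of all the $c'_k$ does not affect the sum over $J$, so we may assume that $e_j=c_j$.

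Consider the sets $J$ that consist of sides of colour $j$. Let $X_0(z_j)$ be the contribution of those which omit the last side of this arc, and $c_jX_1(z_j)$ the contribution of those which contain it. Comparing the coefficients of $z_{j+1}^0$ and $z_{j+1}^\varkappa$ in \eqref{eq:face} gives
\[
X_0+c_jX_1=1+c_{j-1}c_jz_j^\varkappa,\qquad c_jX_0+X_1=c_j+c_{j-1}z_j^\varkappa .
\]
Thus $X_1=c_{j-1}z_j^\varkappa$. But the term of lowest degree in $X_1$ comes from the last side alone, and its coefficient is non-zero. So this side has length $\ell_j$, and it is the whole arc.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Let $\mathcal N_n$ consist of all $\balpha$ for which some $x_j$ is an integer, or which satisfy a non-trivial relation
\begin{equation}\label{eq:resonance}
\sum_{j=1}^n\Phi(x_j)=\sum_{j=1}^n\Phi(\varepsilon_jx_j+2k_j)+\sum_{l=1}^{\varkappa}\Phi(o_l).
\end{equation}
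Here $\varepsilon_j=\pm1$, $k_j\in\Z$, $\varepsilon_jx_j+2k_j>\frac12$, $\varkappa\ge0$, and the $o_l\ge3$ are odd integers. The relation is called trivial if $\varkappa=0$ and $(\varepsilon_j,k_j)=(1,0)$ for all $j$.

Let $\balpha\notin\mathcal N_n$. Apply Theorem \ref{thm:KLPPS} in case (a), and Lemma \ref{lem:reduced} in case (b). Apart from possible special vertices, $\tilde\PP$ has the side lengths $\bell$ and angles with $|\tilde c_j|=|c_j|$, that is, $\tilde x_j=\pm x_j+2k_j$. So \eqref{eq:invariants} is a relation of the form \eqref{eq:resonance}. It must be trivial, which means that $\PP$ and $\tilde\PP$ have the same angles and side lengths.

If $1<x_j<2$, any other permitted value of $\varepsilon_jx_j+2k_j$ either equals $2-x_j$ or exceeds $2$. By Lemma \ref{lem:Phi}, it gives a strictly larger value of $\Phi$. Hence $\mathcal N_n$ does not meet $(\pi/2,\pi)^n$.

There are countably many relations \eqref{eq:resonance}, and each is analytic. Suppose that one of them holds on a set of positive measure, either in $(0,2\pi)^n$ or, for $n\ge3$, in the hyperplane. Then it holds on an open subset of that space. Differentiating, we see that each function $\Phi(x_j)-\Phi(\varepsilon_jx_j+2k_j)$ has a constant derivative with respect to $\alpha_j$; in the hyperplane we use the fact that any two of the angles vary independently. By analytic continuation,
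\[
\Phi(x)-\Phi(\varepsilon_jx+2k_j)=C_1/x+C_2
\]
on the whole interval where both arguments are positive. Unless $(\varepsilon_j,k_j)=(1,0)$, the left-hand side has a logarithmic singularity at an endpoint of this interval, by Lemma \ref{lem:Phi}. The right-hand side has no such singularity. So $(\varepsilon_j,k_j)=(1,0)$ for all $j$. Then $\varkappa=0$ as well, and the relation is trivial.
\end{proof}

Corollary \ref{cor:generic} follows from case (b). Indeed, the maps that send an $n$-gon to its side lengths, and to its angles in the hyperplane, are submersions, so preimages of null sets are null.

\subsection{Triangles}
\begin{proof}[Proof of Theorem \ref{thm:triangles}]
Put $\Psi(\alpha)=\Phi(\pi/\alpha)$. By Lemma \ref{lem:Phi}, $\Psi$ is strictly decreasing and strictly convex on $(0,\pi)$. Moreover,
\begin{equation}\label{eq:monotone}
-\Psi'(\alpha)\sin\alpha=x\Phi'(x)\,\frac{\sin\alpha}\alpha\qquad(x=\pi/\alpha)
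\end{equation}
is strictly decreasing in $\alpha$. For a triangle,
\[
F(\sigma)=\cos L\sigma+\sum_{j=1}^3c_{j-1}c_j\cos\bigl((L-2\ell_j)\sigma\bigr)-\sn_1\sn_2\sn_3,\qquad 0<L-2\ell_j<L .
\]
Equal sides have equal coefficients, so no cancellation occurs in the sum. Thus $F$ has a frequency in $(0,L)$ exactly when at most one angle is special.

\emph{Case 1: at most one special angle.} The two triangles have the same perimeter and a common side length $\ell$. Let $\alpha_1\ge\alpha_2$ be the angles adjacent to that side. They satisfy $\tan(\alpha_1/2)\tan(\alpha_2/2)=1-2\ell/L$. So the triangles with given $\ell$ and $L$ form a single curve, which starts at the isosceles triangle and can be parametrised so that
\[
\dot\alpha_1=\sin\alpha_1,\qquad\dot\alpha_2=-\sin\alpha_2,\qquad\dot\alpha_3=\sin\alpha_2-\sin\alpha_1 .
\]
For $\alpha_1>\alpha_2$, the sine rule gives $\dot\alpha_3<0$, so $\Psi(\alpha_3)$ increases. By the monotonicity of \eqref{eq:monotone}, so does $\Psi(\alpha_1)+\Psi(\alpha_2)$. Hence $\sum_j\Psi(\alpha_j)$ is strictly increasing along the curve, and \eqref{eq:invariants} shows that the triangles are congruent.

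\emph{Case 2: at least two special angles.} Both triangles are then of this type. Let the special angles be $\alpha_1=\pi/k_1$ and $\alpha_2=\pi/k_2$, with odd $k_1,k_2\ge3$. Then $x_3=(1-1/k_1-1/k_2)^{-1}\in(1,3]$. The constant term of $F$ determines $|\sn_3|$, and hence determines $x_3$ up to the reflection $x_3\mapsto4-x_3$. The only possible values $x_3\ge2$ are $3$ and $\frac{15}7$. Their reflections $1$ and $\frac{13}7$ do not occur, since $1/k_1+1/k_2$ is never $0$ or $\frac6{13}$. So $\tilde\alpha_3=\alpha_3$. Now $\alpha_1+\alpha_2$ and $\Psi(\alpha_1)+\Psi(\alpha_2)$ are the same for both triangles, and strict convexity determines $\{\alpha_1,\alpha_2\}$.
\end{proof}

\subsection{Examples}
\begin{example}
The following numerical check of Theorem \ref{thm:product} is not used in the proofs. The eigenvalues of the square $[-1,1]^2$ can be found by separation of variables \cite{GP}, and they begin with
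\[
0,\quad 0.688253,\quad 0.688253,\quad 1,\quad 2.323638,\quad 2.323638,\quad 2.390389,\quad 2.390389 .
\]
They are exponentially close to the sequence $\sigma_m$ in which each odd multiple of $\pi/4$ is repeated four times. By Stirling's formula, the left-hand side of \eqref{eq:product} is $2\sigma_1\prod_{m\ge2}\sigma_m/\lambda_m\approx1.6050$. Numerical integration gives $\Phi(2)\approx0.236548$, so the right-hand side is $\er^{2\Phi(2)}\approx1.6050$.
\end{example}

\begin{example}
The triangles of perimeter one with angles $(\frac\pi7,\frac\pi{63},\frac{53\pi}{63})$ and $(\frac\pi9,\frac\pi{21},\frac{53\pi}{63})$ have the same characteristic polynomial \cite[Example 3.6]{KLPPS}. They are not isospectral, because $\Phi(7)+\Phi(63)>\Phi(9)+\Phi(21)$ by the strict convexity of $\Psi$.
\end{example}

\begin{example}\label{ex:parallelograms}
All parallelograms of a given perimeter with angles $\pi/5$ and $4\pi/5$ have the same characteristic polynomial \cite[Example 3.5]{KLPPS}. They also share the invariant \eqref{eq:product}, and the second part of Theorem \ref{thm:sums} does not apply to them. The theorems of this paper do not decide whether two non-congruent members of this family can be isospectral.
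\end{example}

\end{document}
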